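# Name Passing Cannot Be Compiled Away: An Arity Hierarchy for Higher-Order and Session Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tuple of names can be sent one name at a time, and a transmitted name can be replaced by an abstraction. We prove that no homomorphic, operationally correct encoding makes either reduction fully abstract. For every $k\ge 0$, the synchronous $\pi$-calculus with matching and $k+1$ names per message has no such encoding into a calculus with $k$ names per message. The target may have mixed choice, mismatch, abstractions of any order, and any number of fresh names per message. Thus the polyadic $\pi$-calculus is strictly more expressive than the monadic one, and neither abstraction passing nor internal mobility can replace name passing. We then consider the higher-order session calculus $\mathsf{HO}\pi$, which has neither matching nor general choice. There we obtain the same hierarchy for encodings that leave basic abstraction passing unchanged. This refutes the full abstraction results claimed for the encodings of $\mathsf{HO}\pi$ into its core $\mathsf{HO}$ and of polyadic into monadic $\mathsf{HO}\pi$, and shows that no other translation of the eliminated constructs can repair them.

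## 1 Introduction

An encoding between process calculi is most useful when it preserves behavioural equivalence, since equations proved in the source then hold against every observer in the target. For two basic reductions it has been unclear whether this is achievable.

The first is Milner's reduction of polyadic to monadic communication [13]. His encoding is not fully abstract. Yoshida [23] and Quaglia and Walker [16] recover full abstraction by admitting only observers that follow its protocol.

The second is the reduction of name passing to higher-order communication, studied since Thomsen [21] (see [20,22]). Kouzapas, Pérez and Yoshida [9,10] propose a solution for their session calculus $\mathsf{HO}\pi$. Its subcalculus $\mathsf{HO}$ transmits only abstractions, and they encode names in it as follows:

$$
\begin{aligned}
[\![a!\langle b\rangle.P]\!]&=a!\langle\lambda z.\,z?(x).(x\,b)\rangle.[\![P]\!]\\
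[\![a?(x).Q]\!]&=a?(y).(\nu s)\big(y\,s\mid\bar s!\langle\lambda x.[\![Q]\!]\rangle\big).
\end{aligned}
$$

They state that this encoding is fully abstract. It is not. Let $a$ be a shared name carrying endpoints of type $\mathtt{end}$. The processes $a?(x).a?(y).\mathbf 0$ and $a?(x).\mathbf 0\mid a?(y).\mathbf 0$ are strongly bisimilar. A well-typed observer can send an abstraction whose body waits forever on a private name. The encoding of the first process accepts only one such message, while that of the second accepts two.

A counterexample of this kind leaves open whether a better protocol exists. For instance, the receiver could continue at once and fetch the name later. We show that no protocol works.

The obstruction resembles the impossibility of fair exchange [4]. A sender cannot disclose a name before it is able to commit to the communication, because its partner could exploit the name and then stop. If a message carries at most $k$ names, the sender can therefore commit while one of its $k+1$ names is still undisclosed. If the sender now stops, the receiver must either wait or proceed without that name, and each option breaks an equation of the source. Abstractions do not help, because the code that discloses a name can be suspended by its author.

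Our main results are the following. A *faithful* encoding (Definition 4.1) is homomorphic and operationally correct, and it maps bisimilar processes to barbed equivalent ones. The *width* of a calculus bounds the number of free names in a message.

- **Theorem 6.1.** The $(k+1)$-adic $\pi$-calculus with matching has no faithful encoding into any target of width $k$.
- **Theorem 7.1.** The $(k+1)$-adic session calculus $\mathsf{HO}\pi$ has no faithful encoding into a target of width $k$ that leaves basic $\mathsf{HO}$ processes unchanged.

Theorem 6.1 assumes nothing about how prefixes are translated. The encoding need not be computable, and it may introduce divergence.

**Outline / Contributions.**

- Section 2 presents the calculi and defines width.
- Section 3 fixes the equivalences, and Section 4 defines faithful encodings.
- Section 5 proves that every faithful encoding can commit to a communication before disclosing all its names (Lemma 5.4).
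- Section 6 derives the hierarchy for the $\pi$-calculus, and Section 7 derives it for sessions.
- Section 8 discusses related work and the limits of the results.

The appendix proves the source-level equations used in the arguments.

## 2 The Calculi

### 2.1 Syntax and Operational Semantics

All our calculi are fragments of one language. An identifier $u$ is a name or a variable. A name is either shared, with $\bar a=a$, or a session endpoint $s$ with dual $\bar s$.

$$
\begin{aligned}
P,Q&::=\textstyle\sum_{i\in I}\varphi_i\,\alpha_i.P_i\ \mid\ V\,\tilde V\ \mid\ (P\mid Q)\ \mid\ (\nu n)P\ \mid\ {*P}\ \mid\ X\ \mid\ \mu X.P\\
\alpha&::=u!\langle\tilde V\rangle\ \mid\ u?(\tilde x)\ \mid\ u\triangleleft l\ \mid\ u\triangleright l\ \mid\ \tau
\qquad\qquad V::=u\ \mid\ \lambda\tilde x.P
\end{aligned}
$$

Here $I$ is finite and $\mathbf 0$ is the empty sum. Each $\varphi_i$ is a possibly empty list of tests $[u=u']$ or $[u\neq u']$. A summand is *enabled* if its tests hold. Processes under consideration have no free variables.

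Reduction is standard. Enabled summands $n!\langle\tilde V\rangle.P$ and $\bar n?(\tilde x).Q$ of equal arity in two parallel sums reduce to $P\mid Q\{\tilde V/\tilde x\}$. Selection and branching synchronise likewise, an enabled $\tau.P$ reduces to $P$, and $(\lambda\tilde x.P)\tilde V\to P\{\tilde V/\tilde x\}$. Reduction is closed under parallel composition, restriction and structural congruence, which unfolds replication and recursion. We write $\Rightarrow$ for $\to^*$ and call $P'$ a *derivative* of $P$ if $P\Rightarrow P'$.

A *signal* is a shared name used with a dummy payload, written $n!.P$ and $n?.P$. The payload is the empty tuple in the $\pi$-calculus and $\lambda z.\mathbf 0$ in the session calculi. A *signal process* is built from signal prefixes, $\mathbf 0$, parallel composition, restriction and replication. We omit trailing occurrences of $\mathbf 0$, write $P^m$ for $m$ parallel copies of $P$, and put

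$$P\oplus Q=(\nu\kappa)(\kappa!\mid\kappa?.P\mid\kappa?.Q)\qquad(\kappa\text{ fresh}).$$

A *thread* is a subterm that is a nonempty sum or an application. A reduction step *uses* one or two unguarded threads. Each occurrence of an identifier is an *argument* of the innermost thread containing it.

In a run of $A\mid B$, each thread and binder descends from either $A$ or $B$, and we say that it belongs to that process. This includes code inside transmitted abstractions. Only closed values are substituted, so a variable in a thread of $B$ is always bound by a binder of $B$. Induction on the run gives:

**Lemma 2.1 (Ownership).** *Let $b$ be a free name of $A$ but not of $B$. If no step of a run of $A\mid B$ binds a variable of $B$ to $b$, then $b$ is not an argument of any thread of $B$ in the resulting process.*

### 2.2 Sub-calculi

**Definition 2.2 (Sources).**

- $\pi_k$ is the synchronous $\pi$-calculus with replication and equality tests, whose messages are tuples of at most $k$ names. Sums have at most one summand. It may be sorted or unsorted.
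- $\mathsf{HO}\pi_k$ is the session calculus $\mathsf{HO}\pi$ of [9], in which a session may carry tuples of at most $k$ names. It has no tests, and its only proper sums are branchings. Thus $\mathsf{HO}\pi_1=\mathsf{HO}\pi$, and $\mathsf{HO}\pi_0$ is $\mathsf{HO}$ with recursion.

We need little of the type system of [9]. Endpoints are linear, shared names are unrestricted, and restriction is allowed at all shared name types. Signals have type $\langle\mathtt{end}\to\diamond\rangle$. For $y:\mathtt{end}\to\diamond$ we write $y()$ for $(\nu s)(y\,s)$.

Replication of a process without linear resources is definable in $\mathsf{HO}$, up to weak bisimilarity, as

$$(\nu n)\big(F\mid n!\langle\lambda z.(P\mid F)\rangle\big),\qquad F=n?(y).\big(n!\langle\lambda z.\,y\,z\rangle\mid y()\big).$$

We therefore treat it as a primitive of $\mathsf{HO}$.

**Definition 2.3 (Target, width).** A *target* is a typed or untyped fragment of the language with these properties.

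- **(T1)** It contains the signal processes. It is closed under reduction, restriction and well-typed parallel composition.
- **(T2)** Any thread $U$ may be replaced by $\theta?.U$, for a fresh signal $\theta$.
- **(T3)** Suppose a variable $x$ is bound to a signal $b$ in some run. Let $M$ be a process of the fragment with $\mathrm{fn}(M)\subseteq\{b\}$, and let $\omega$ be a fresh signal. Then $\omega?.M\{x/b\}$ may be added in parallel at the top of the scope of $x$.

A target has *width $k$* if, in every run of each of its processes $M$, each communication transmits at most $k$ names of $\mathrm{fn}(M)$ as components of its payload.

Names inside a transmitted abstraction are not counted, and applications may have any number of arguments.

The usual untyped, sorted and simply typed calculi are targets. So are the session calculi of [9]: an input on a signal leaves the linear environments unchanged, and the process added in (T3) uses only shared identifiers.

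The $k$-adic $\pi$-calculus and $\mathsf{HO}\pi_k$ have width $k$. The calculus $\mathsf{HO}$ and the internal calculus $\pi\mathrm I$ [18] have width $0$. Adding mixed choice, tests, or abstractions of any order and arity does not change the width.

## 3 Behavioural Semantics

We write $P\downarrow_n$ if $P$ has an unguarded enabled summand whose subject is the free shared name $n$. We write $P\Downarrow_n$ if some derivative of $P$ does. We say that $P$ *has lost* $n$ if $P\Downarrow_n$ fails, and that $P$ *can lose* $n$ if some derivative of $P$ has lost $n$.

**Definition 3.1 (Target equivalence).** In a target, $\simeq$ is the largest symmetric relation on compatibly typed processes such that $M\simeq N$ implies:

1. if $M\Downarrow_n$ then $N\Downarrow_n$;
2. if $M\Rightarrow M'$ then $N\Rightarrow N'$ for some $N'\simeq M'$;
3. $(\nu\tilde n)(A\mid M)\simeq(\nu\tilde n)(A\mid N)$ for every target process $A$ for which these are well typed.

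This relation contains reduction-closed barbed congruence. Barbs on inputs are used only in Section 6. In an untyped synchronous calculus they do not affect $\simeq$, since an observer can test for an input. Sections 5 and 7 remain valid if only outputs are observed, as in [9].

In the source we use ordinary weak early bisimilarity $\approx$, comparing labels syntactically up to $\alpha$-conversion. This is a fine relation. It is preserved by parallel composition and restriction, and it is contained in context bisimilarity and in barbed equivalence [17,20].

## 4 Faithful Encodings

**Definition 4.1.** A map $[\![\cdot]\!]$ from source processes to target processes, accompanied by a translation of types if the calculi are typed, is *faithful* if:

- **(F1)** $[\![P\mid Q]\!]=[\![P]\!]\mid[\![Q]\!]$ and $[\![(\nu n)P]\!]=(\nu n)[\![P]\!]$.
- **(F2)** $\mathrm{fn}([\![P]\!])\subseteq\mathrm{fn}(P)$.
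- **(F3)** $P\Downarrow_n$ if and only if $[\![P]\!]\Downarrow_n$.
- **(F4)** If $P\Rightarrow P'$, then $[\![P]\!]\Rightarrow T\simeq[\![P']\!]$ for some $T$. If $[\![P]\!]\Rightarrow T$, then $T\simeq[\![P']\!]$ for some derivative $P'$ of $P$.
- **(F5)** $P\approx Q$ implies $[\![P]\!]\simeq[\![Q]\!]$.

These conditions weaken the criteria for *precise* encodings in [9]. They require no correspondence between visible labels, and (F5) is one half of full abstraction. Since $\approx$ is fine and $\simeq$ is coarse, (F5) follows from full abstraction for any of the usual weak bisimilarities.

The next lemma is immediate from (F3), (F4) and Definition 3.1. We use it, and (F1), without further mention.

**Lemma 4.2.** *Let $T\simeq[\![P]\!]$. Every derivative of $T$ is equivalent to $[\![P']\!]$ for some derivative $P'$ of $P$. Moreover, $T\Downarrow_n$ iff $P\Downarrow_n$, and $T$ can lose $n$ iff $P$ can.*

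## 5 Commitment Before Disclosure

Fix a faithful encoding of $\pi_{k+1}$ or $\mathsf{HO}\pi_{k+1}$ into a target of width $k$. From now on, different letters denote different names.

### 5.1 Suspending Code

Suppose some threads of $M$ are *marked*, and let copies and instances of a thread inherit its mark. For a fresh signal $\theta$, let $M^\theta$ result from replacing every marked thread $U$, at any depth, by $\theta?.U$. This is a target process by (T2).

**Lemma 5.1 (Throttling).**

1. *If $M\Rightarrow T$ by a run that uses $m$ marked threads, then $M^\theta\mid(\theta!)^m\Rightarrow T^\theta$.*
2. *Let $C$ be a signal process that shares no name with $M$ and uses $\theta$ only for output. Erasing $C$ and the guards turns every run of $M^\theta\mid C$ into a run of $M$.*

*Hence, for $n\ne\theta$, the process $T^\theta\mid{*\theta!}$ has the weak barb $n$, or can lose $n$, exactly when $T$ does.*

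*Proof.* Guarding commutes with substitution and unfolding. For (1), remove the guard of each marked thread just before it is used. For (2), a step on $\theta$ or inside $C$ erases to no step, and any other step erases to a step of $M$. ∎

Let $\Theta=v!\oplus\mathbf 0$. The next lemma says that if a decision about $v$ is independent of the environment in the source, then the target cannot wait for the environment to make it.

**Lemma 5.2 (Independence).** *Let $P\approx\Theta\mid Q$ with $v\notin\mathrm{fn}(Q)$. Let $A$ be a target process with some marked threads and $v\notin\mathrm{fn}(A)$. Suppose*

$$A\mid[\![P]\!]\Rightarrow(\nu\tilde n)(T_0\mid Y_0),\qquad T=(\nu\tilde n)(T_0\mid Y),\qquad Y\simeq Y_0,$$

*where $Y$ and $Y_0$ contain no marked threads. If $T$ can lose $v$, then it can lose $v$ by steps that use no marked thread.*

Taking $Y=Y_0=\mathbf 0$ covers every derivative of $A\mid[\![P]\!]$.

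*Proof.* Let the given run use $m$ marked threads. For a fresh signal $\gamma$, put

$$C=\gamma!\mid\gamma?.{*\theta!},\qquad \hat A=A^\theta\mid(\theta!)^m\mid C,\qquad \hat T=T^\theta\mid C.$$

By Lemma 5.1, $\hat A\mid[\![P]\!]$ has a derivative equivalent to $\hat T$. By (F5),

$$\hat A\mid[\![P]\!]\ \simeq\ (\hat A\mid[\![Q]\!])\mid[\![\Theta]\!].$$

By (F2), the two components on the right share no name, so they never interact. Hence $\hat T\simeq U_1\mid U_2$, where $v\notin\mathrm{fn}(U_1)$ and $\mathrm{fn}(U_2)\subseteq\{v\}$.

Since $\hat T\Downarrow_\gamma$, we have $U_1\Downarrow_\gamma$. Since $\hat T$ can lose $v$, the process $U_2$ has a derivative $U_2'$ that has lost $v$. Thus $U_1\mid U_2'$ has lost $v$ but not $\gamma$, and the same holds for some derivative $\hat T'$ of $\hat T$.

Because $\hat T'\Downarrow_\gamma$, the component $C$ has not moved and no $\theta!$ has been supplied. So $\hat T'=T'^{\,\theta}\mid C$, where $T\Rightarrow T'$ uses no marked thread. If $T'\Downarrow_v$ held, firing $C$ would give $\hat T'\Downarrow_v$. Hence $T'$ has lost $v$. ∎

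### 5.2 The Sender

Let $\tilde b=b_1,\dots,b_{k+1}$ be signals. Let $a$ be a shared name in $\pi_{k+1}$ and an endpoint in $\mathsf{HO}\pi_{k+1}$. Define

$$
\begin{aligned}
S&=a!\langle\tilde b\rangle.c!\\
L&=(\nu\kappa)(\kappa!\mid\kappa?.v!\mid c?.\kappa?)\\
G_j&=(\nu\kappa)(\kappa!\mid\kappa?.v!\mid\kappa?\mid b_j?.\kappa?.L).
\end{aligned}
$$

The process $L$ can lose $v$ only after receiving $c$. So losing $v$ certifies that $S$ has communicated. Note also that $G_j\mid b_j!$ has a derivative bisimilar to $L$.

**Proposition 5.3.** $(\nu\tilde b,c)(S\mid G_j)\ \approx\ \Theta\mid(\nu\tilde b)\,a!\langle\tilde b\rangle.b_j?$.

*Proof.* See Appendix A.1. ∎

Consider a run in which the encoded sender is composed with a process $B$. A step *discloses* $b_j$ if it binds a variable of $B$ to $b_j$. The run *withholds* $b_j$ if none of its steps discloses $b_j$.

**Lemma 5.4 (Early commitment).** *Let $B$ be a target process in which $\tilde b,c,v$ are not free, and let $Y\simeq[\![L]\!]$. Suppose that $[\![S]\!]\mid B\Rightarrow T$ by a run that discloses some $b_j$, and that $T\mid Y$ can lose $v$. Then there is a run*

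$$[\![S]\!]\mid Y\mid B\Rightarrow T'$$

*that withholds some $b_i$ and such that $T'$ has lost $v$.*

*Proof.* Consider the first step that discloses any of $\tilde b$. Say it binds the variable $x$ of $B$ to $b_j$ and results in $T_1$. Then $T_1\mid Y$ can lose $v$.

Using (T3), add $\omega?.[\![b_j!]\!]\{x/b_j\}$ at the top of the scope of $x$, obtaining $B'$. Mark the original threads of $B$, and put

$$A=B'\mid\omega!,\qquad P=(\nu\tilde b,c)(S\mid G_j).$$

In $A\mid[\![P]\!]$, repeat the run up to $T_1$, leaving $[\![G_j]\!]$ idle. Give $\omega!$ to the added thread in which $x$ became $b_j$. This releases $[\![b_j!]\!]$. By (F4) and (F5),

$$[\![G_j]\!]\mid[\![b_j!]\!]\Rightarrow Y_0\simeq[\![L]\!]\simeq Y.$$

All remaining copies of the added thread are permanently blocked. Apart from them, the process reached is $(\nu\tilde b,c)(T_1\mid Y_0)$. By Proposition 5.3 and Lemma 5.2, $T_1\mid Y$ can lose $v$ by steps that use no thread of $B$. Append these steps to the run up to $T_1$.

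An appended step can disclose a name only by applying an abstraction of $B$, since the inputs of $B$ are not used. Delete all appended applications of abstractions of $B$. If the first disclosure was an application, delete it too.

Each deleted step produces only threads of $B$, which no later step uses. So what remains is a run, in which these applications stay unreduced. Reducing an unguarded application commutes with every other step and removes no barb. Hence the final process of the new run has also lost $v$.

The new run contains at most one disclosing step, and that step is a communication. It transmits at most $k$ of the $k+1$ names $\tilde b$. ∎

## 6 The Hierarchy for the $\pi$-Calculus

**Theorem 6.1.** *For every $k\ge0$, there is no faithful encoding of $\pi_{k+1}$ into a target of width $k$.*

Suppose there is one. We use a receiver that compares the received names with a name supplied later:

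$$R=a?(\tilde x).K(\tilde x),\qquad K(\tilde x)=e!\mid h?(z).\prod_{j=1}^{k+1}[x_j=z]\,t_j!.$$

**Lemma 6.2.** *For some $S_0\in\{(\nu c)S,\ (\nu c,v)(S\mid L)\}$ and some $i$, there is a run*

$$[\![S_0]\!]\mid[\![R]\!]\Rightarrow T\simeq[\![K(\tilde b)]\!]$$

*that withholds $b_i$.*

*Proof.* By (F4), $[\![S]\!]\mid[\![R]\!]\Rightarrow T_0\simeq[\![c!\mid K(\tilde b)]\!]$. If this run discloses nothing, restrict $c$ and apply (F5).

Otherwise, $T_0\mid[\![L]\!]$ can lose $v$. Lemma 5.4 gives a run of $[\![S\mid L]\!]\mid[\![R]\!]$ that withholds some $b_i$ and ends in a process $T'$ that has lost $v$. Then $T'\simeq[\![P']\!]$ for a derivative $P'$ of $S\mid L\mid R$ that has lost $v$. In $P'$ the communication on $a$ must have taken place, so $(\nu c,v)P'\approx K(\tilde b)$. Take $T=(\nu c,v)T'$. ∎

Fix this run and this $i$. For new names $\tilde d$, define

$$
\begin{aligned}
G&=(\nu\kappa)(\kappa!\mid\kappa?.v!\mid\kappa?.t'?.v!\mid t'?.\kappa?)\\
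N&=h!\langle b_i\rangle\mid{*a!\langle\tilde d\rangle}\mid e?.\big({*a?(\tilde x)}\mid G\big)\\
J&=t_i?.{*t'!}\\
P&=(\nu\tilde n)(R\mid N\mid J),\qquad \tilde n=e,h,\tilde t,t'.
\end{aligned}
$$

The signal $t'$ becomes available exactly when $R$ receives $b_i$ in position $i$. In that case $G$ can lose $v$ through its last thread. Otherwise it can lose $v$ through the thread $\kappa?.t'?.v!$. So $v$ can always be lost, but the way to lose it depends on the name received.

**Proposition 6.3.** $P\ \approx\ \Theta\mid{*a!\langle\tilde d\rangle}\mid{*a?(\tilde x)}$.

*Proof.* See Appendix A.2. ∎

*Proof of Theorem 6.1.* Put $M=[\![S_0]\!]$. By Lemma 6.2,

$$M\mid[\![P]\!]\ \Rightarrow\ U=(\nu\tilde n)(T\mid[\![N]\!]\mid[\![J]\!])\ \simeq\ [\![(\nu\tilde n)(K(\tilde b)\mid N\mid J)]\!].$$

The source process on the right can lose $v$, so $U$ can too. Mark all threads of $M$. By Proposition 6.3 and Lemma 5.2, there is a run $U\Rightarrow U'$ that uses no thread of $M$ and such that $U'$ has lost $v$.

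*Claim: in this run, $[\![J]\!]$ does not interact with the other components.*

Suppose it does. Just before the first interaction, the process has the form $(\nu\tilde n)(X\mid Z)$, where $T\mid[\![N]\!]\Rightarrow X$ and $[\![J]\!]\Rightarrow Z$. By (F2), the interaction is on $t_i$ or $t'$. The process $J$ has no weak barb on $t'$, so neither has $Z$. Hence the interaction is on $t_i$, and $X$ has an unguarded enabled summand on $t_i$ in a thread that does not belong to $M$.

Now rename $b_i$ to a fresh name $b'$ throughout the run of Lemma 6.2. This gives

$$M\{b'/b_i\}\mid[\![R]\!]\Rightarrow T\{b'/b_i\}.$$

By Lemma 2.1, $T\{b'/b_i\}$ differs from $T$ only in arguments of threads of $M$. A step that uses no thread of $M$ does not inspect those arguments, and it preserves this relationship between processes. So the steps from $T\mid[\![N]\!]$ to $X$ can also be performed from $T\{b'/b_i\}\mid[\![N]\!]$, and they expose the same summand on $t_i$.

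By $\alpha$-conversion, $(\nu b')M\{b'/b_i\}=[\![(\nu b_i)S_0]\!]$. We conclude that

$$[\![\,((\nu b_i)S_0)\mid R\mid N\,]\!]\Downarrow_{t_i}.$$

In this source process, $R$ receives either a private name or $d_i$ in position $i$, and compares it with the free name $b_i$. The test fails, so there is no weak barb on $t_i$. This contradicts (F3) and proves the claim.

It follows that $U'=(\nu\tilde n)(X\mid Z)$, where $X$ is a derivative of $T\mid[\![N]\!]$ and $Z$ is a derivative of $[\![J]\!]$. Since $J$ has no reductions, $Z\simeq[\![J]\!]$. Since $T\simeq[\![K(\tilde b)]\!]$, we have $X\simeq[\![W]\!]$ for some derivative $W$ of $K(\tilde b)\mid N$.

No output on $t'$ occurs on the way to $W$, so the last thread of $G$ has not taken $\kappa!$. There are three cases.

- If $\kappa!$ has not been taken, then $\kappa?.v!$ can still take it.
- If $\kappa?.v!$ has taken it, then $v!$ is present.
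- If $\kappa?.t'?.v!$ has taken it, then $W$ can output on $t_i$, after which $J$ supplies $t'!$ and releases $v!$.

In every case $W\mid J\Downarrow_v$. Hence $U'\Downarrow_v$, a contradiction. ∎

**Corollary 6.4.**

1. *There is a faithful encoding of $\pi_j$ into $\pi_k$ if and only if $j\le k$. The negative part still holds when $\pi_k$ is extended with mixed choice, mismatch and abstractions of any order.*
2. *The monadic calculus $\pi_1$ has no faithful encoding into $\pi\mathrm I$, or into any higher-order target without name passing, even one with name abstractions and tests.*

*Proof.* For $j\le k$ the inclusion is faithful. All other assertions follow from Theorem 6.1. ∎

**Remark 6.5.** The instances of $\approx$ used for Theorem 6.1 remain valid when free names are identified. So (F5) is needed only for substitution-closed bisimilarity, and the theorem also excludes full abstraction for the traditional barbed congruence of [20].

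## 7 The Hierarchy for Session Processes

The proof above uses an equality test, and a shared name on which senders compete. In $\mathsf{HO}\pi$ there are no tests, and shared names travel only along linear sessions. We therefore need different equations and one further hypothesis.

A process is *basic* if it belongs to $\mathsf{HO}$ and all its free names have type $\langle\mathtt{end}\to\diamond\rangle$. An encoding is *conservative* if it fixes this type, its target contains the basic processes, and $[\![G]\!]\simeq G$ for every basic $G$.

**Theorem 7.1.** *For every $k\ge 0$, there is no conservative faithful encoding of $\mathsf{HO}\pi_{k+1}$ into a target of width $k$.*

Suppose there is one. By conservativity, we may leave basic components untranslated. These components transmit only abstractions. In particular, encoded components never learn a signal that was not initially free in one of them.

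### 7.1 The Receiver

We first define offers that hold a token $t$ and can be revoked:

$$
\begin{aligned}
\mathrm{Try}(\alpha,K)&=(\nu f)\big(f!\mid f?.t!\mid\alpha.f?.(t!\mid(K\oplus\mathbf 0))\big)\\
\mathrm{Out}(x)&={*t?}.(\nu r)\,\mathrm{Try}\big(x!\langle\lambda z.\,r!\rangle,\ r?.q!\big)\\
\mathrm{In}(b)&={*t?}.\mathrm{Try}\big(b?(y),\ y()\big).
\end{aligned}
$$

An instance of $\mathrm{Try}$ *holds a token* while its $f!$ is present. It can always return the token through $f?.t!$. It can run $K$ only if it held the token when $\alpha$ fired. The receiver is

$$R=g?.\,\bar a?(\tilde x).\Big(e!\mid\prod_{j=1}^{k+1}\big({*x_j!}\mid\mathrm{Out}(x_j)\big)\Big).$$

Put $B=[\![R]\!]\mid g!\mid e?$. The lemmas below concern runs of $[\![S]\!]\mid L\mid B$.

**Lemma 7.2.** *Some such run withholds a name $b_i$ and ends in a process that has lost $v$.*

*Proof.* The source process $S\mid L\mid R\mid g!\mid e?$ can lose $v$, so its encoding can. In such a run, the first step of $L$ is the input on $c$. Let $T$ be the state of $[\![S]\!]\mid B$ just before that step. Then $T\mid L$ loses $v$ in two steps, neither of which discloses a name. If nothing was disclosed before $T$, we are done. Otherwise apply Lemma 5.4 with $Y=L$. ∎

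### 7.2 The Receiver Cannot Wait

Define

$$
\begin{aligned}
H&=e?.(u!\mid h!)\mid\kappa!\\
P_1&=(\nu\tilde n)\big(R\mid H\mid g!\mid\kappa?.w!\mid\kappa?.h?.w!\big)\\
Q_1&=(\nu\tilde n)\big(R\mid H\mid\kappa?.(g!\mid w!)\mid\kappa?.(g!\mid h?.w!)\big),
\end{aligned}
$$

where $\tilde n=g,e,h,\kappa,t,q$. In $P_1$ the receiver can become ready before the race on $\kappa$ is decided. In $Q_1$ it cannot.

**Proposition 7.3.** $P_1\approx Q_1$.

*Proof.* See Appendix A.3. ∎

**Lemma 7.4.** *Some run of $[\![S]\!]\mid L\mid B$ withholds a name $b_i$ and consumes the prefix $e?$ of $B$.*

*Proof.* Take the run of Lemma 7.2. By Lemma 2.1, steps that use no thread of $[\![S]\!]$ cannot disclose $b_i$. So we are done if $e?$ has been consumed, or can be consumed by such steps. Suppose it cannot.

Mark the threads of $[\![S]\!]$, let the run use $m$ of them, and put

$$A=[\![S]\!]^\theta\mid(\theta!)^m\mid L.$$

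Repeat the run in $A\mid[\![P_1]\!]$, leaving $\kappa!$ untouched. All marked threads are now blocked forever. The process reached has lost $v$ and $u$, has the weak barb $w$, and can lose $w$. By Proposition 7.3, $A\mid[\![Q_1]\!]$ has a derivative $U$ with the same four properties.

Since $U$ has lost $u$, the prefix $e?$ of $H$ has not fired and never will. So $h!$ is never released. If the first $\kappa$-thread had taken $\kappa!$, then $w!$ would be permanently present. If the second had, then $U$ would have lost $w$. Hence $\kappa!$ is untouched, and the basic part of $Q_1$ has never offered $g!$.

Erasing guards gives a run of $[\![S]\!]\mid L\mid[\![R]\!]$ in which $L$ loses $v$. But $S\mid L\mid R$ cannot lose $v$, because $R$ is blocked at $g?$. This is a contradiction. ∎

### 7.3 The Receiver Cannot Proceed

Fix the run of Lemma 7.4 and put $b=b_i$. Define

$$
\begin{aligned}
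D&=\kappa?.(o!\mid t!\mid t!)\\
E&=g!\mid e?.\kappa!\mid\kappa?.(o!\mid t!)\mid{*b?}.(u!\mid D)\mid\mathrm{In}(b)\mid q?.w!\\
P_2&=(\nu\tilde n)(R\mid E\mid D)\qquad\qquad Q_2=(\nu\tilde n)(R\mid E),
\end{aligned}
$$

where $\tilde n=g,e,\kappa,t,q$.

After the input on $\bar a$, both processes choose between one and two tokens and announce on $o$ that the choice is made. The process $Q_2$ can choose two only after its *detector* ${*b?}.(u!\mid D)$ has fired. If $R$ receives $b$, the detector can always fire. If it does not, the number of tokens is unobservable.

**Proposition 7.5.** $P_2\approx Q_2$.

*Proof.* See Appendix A.4. ∎

**Lemma 7.6.** *Let $W=S\mid L\mid R\mid g!\mid\mathrm{In}(b)\mid q?.w!$.*

1. *The process $W\mid e?.(t!\mid t!)$ cannot lose $w$.*
2. *The process $W\mid e?.t!\mid{*b?}$ has no weak barb on $w$.*

*Proof.* (1) From any derivative, complete the communications on $g$, $a$ and $e$, and make all instances return their tokens. Start one instance of $\mathrm{Out}(b)$ and one of $\mathrm{In}(b)$, let them communicate, and let both run their continuations. This releases $r!$, then $q!$, then $w!$, unless $w!$ is already present.

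(2) Releasing $q!$ requires an instance of $\mathrm{Out}$ to run its continuation and receive its private signal $r$. That signal occurs only in the abstraction which the instance sends once. The abstraction is run only by an instance of $\mathrm{In}(b)$ that receives it and runs its own continuation. Both instances must hold a token when they communicate, but there is only one token. ∎

*Proof of Theorem 7.1.* Mark the threads of $[\![S]\!]$, let the fixed run use $m$ of them, and put

$$A=[\![S]\!]^\theta\mid(\theta!)^m\mid L\mid({*\theta!}\oplus\mathbf 0)\mid\gamma!\mid o?.\gamma?.$$

Repeat the run in $A\mid[\![P_2]\!]$. It releases $\kappa!$. Let the extra component $D$ take $\kappa!$, and perform the communications on $o$ and $\gamma$. The resulting process has three properties.

- *It has lost $\gamma$.*
- *It can lose $u$.* Resolve the choice in $A$ to $\mathbf 0$, which blocks all threads of $[\![S]\!]$. By Lemma 2.1, no thread of $[\![R]\!]$ has $b$ as an argument. The basic components neither transmit $b$ nor output on it. So no output on $b$ can occur, and the detector never fires.
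- *It has the weak barb $w$.* Resolve the choice to ${*\theta!}$, and apply Lemmas 5.1 and 7.6(1).

By Proposition 7.5, $A\mid[\![Q_2]\!]$ has a derivative $U$ with these three properties.

Since $U$ has lost $\gamma$, the signal $o$ has been sent, so $\kappa!$ has been taken. An output $u!$ is never consumed and $U$ can lose $u$, so the detector has not fired. Hence $\kappa!$ was taken by $\kappa?.(o!\mid t!)$. Any later copy of $D$ is blocked, and exactly one token is ever issued.

Extend the run from $U$ until it exhibits $w$. Erase the guards and the steps on $\kappa,o,\gamma$. The result is a run of

$$[\![S]\!]\mid L\mid[\![R]\!]\mid g!\mid\mathrm{In}(b)\mid q?.w!\mid e?.t!\mid{*b?}$$

that exhibits $w$. This contradicts Lemma 7.6(2) and (F3). ∎

**Corollary 7.7.** *No faithful encoding of $\mathsf{HO}\pi$ into $\mathsf{HO}$ is the identity on $\mathsf{HO}$. No faithful encoding of polyadic into monadic $\mathsf{HO}\pi$ is the identity on monadic processes.*

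The encodings in Sections 6.1 and 8.2 of [9] are homomorphic and leave basic processes unchanged (reading the clauses of the latter for tuples of length at least two). So neither is precise, and changing the translation of name passing or of tuples cannot make them so.

## 8 Related Work

**Polyadic Communication.** The failure of full abstraction for the standard encodings is well known. The example in Section 1 follows the usual pattern, in which an observer abandons a protocol halfway. Yoshida [23] and Quaglia and Walker [16] exclude such observers by typing; van Glabbeek [6] discusses this approach. Their targets fall outside Definition 2.3. Fournet and Gonthier [5] instead protect encoded processes with firewalls, which (F1) excludes. To our knowledge, Theorem 6.1 is the first result that rules out all homomorphic, operationally correct encodings against ordinary observers.

**Expressiveness of Higher-Order Process Calculi.** Sangiorgi [17] compiles higher-order communication into name passing, fully abstractly; see also Jeffrey and Rathke [8]. In the other direction, Thomsen [21] uses relabelling, and Sangiorgi and Walker [20] treat an asynchronous local fragment. Xu, Yin and Long [22] study encodings of the full $\pi$-calculus using name abstractions. Corollary 6.4 shows that Sangiorgi's theorem has no faithful converse for the synchronous calculus with matching.

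Lanese, Pérez, Sangiorgi and Schmitt [11] prove a hierarchy for the arity of *process* passing. Carbone and Maffeis [3] prove one for the number of names in the *subject* of a prefix. Those separations rest on operational criteria. Ours concerns calculi that do simulate one another operationally, and the obstruction is the preservation of equivalence.

**Internal Mobility.** Boreale [1] encodes external mobility into internal mobility. Merro [12] obtains full abstraction in the asynchronous calculus without matching. Corollary 6.4 excludes a faithful analogue for $\pi_1$.

**Criteria and Techniques.** Homomorphism for parallel composition is Palamidessi's criterion [15], and operational correspondence is discussed by Gorla [7]. Our formulation follows [9]. The idea of stopping an honest participant at a critical step comes from fair exchange [4]. Proposition 6.3 is in the spirit of the examples separating early and late bisimilarity [14]. Proposition 7.5 exploits the failure of bisimilarity to be closed under substitution in the absence of choice and matching, a phenomenon identified by Boreale and Sangiorgi [2]. Throttling resembles the use of triggers to control transmitted code [17,19].

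**Scope of the Results.** Both theorems concern synchronous sources and encodings that translate each name by itself. They use the form of operational soundness in [9], which is stronger than that of [7]. We do not know whether conservativity can be removed from Theorem 7.1. In particular, that theorem does not cover arbitrary encodings of the first-order session calculus into $\mathsf{HO}$. Our results do not concern the encoding of $\mathsf{HO}\pi$ into the session $\pi$-calculus, which does not reduce width.

## A Behavioural Equations

In this appendix, a *state* is a process reached by labelled transitions. We work up to structural congruence and the removal of threads that are permanently blocked on a private name. Both preserve strong bisimilarity.

The process $\Theta$ then has three states, $\Theta$, $v!$ and $\mathbf 0$, with transitions

$$\Theta\xrightarrow{\tau}v!,\qquad\Theta\xrightarrow{\tau}\mathbf 0,\qquad v!\xrightarrow{v!}\mathbf 0.$$

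### A.1 Proof of Proposition 5.3

Give each state of the left-hand side a *phase* and a *status*. The phase records whether the output on $a$ has fired, and whether the input on $b_j$ has fired. The status is:

- $\Theta$, if the outer $\kappa!$ is present, or if $L$ has started and its own $\kappa!$ is present;
- $v!$, if that output is present;
- $\mathbf 0$, otherwise.

Relate the state to the parallel composition of its status with the state of $(\nu\tilde b)a!\langle\tilde b\rangle.b_j?$ in the same phase.

Since $b_j$ is private until the output on $a$, both sides offer the same actions on $a$ and $b_j$ in each phase. These actions preserve the status. Every other transition preserves the phase, and either preserves the status or changes it by a transition listed above.

It remains to check that a state of status $\Theta$ can silently reach both other statuses. This is clear if the outer $\kappa!$ is present. If $L$ has started, then $b_j?$ has fired, so the output on $a$ has fired and released $c!$. Both competitors for the $\kappa!$ of $L$ can therefore take it. The relation is a weak bisimulation. ∎

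### A.2 Proof of Proposition 6.3

Give a state of $P$ the status $\Theta$ if $G$ has not started or its $\kappa!$ is present. In every other state, $R$ has already received a tuple $\tilde p$. Give such a state the status $v!$ if $v$ has not been emitted and $\kappa!$ was taken either

- by $\kappa?.v!$, or
- by $\kappa?.t'?.v!$, with $p_i=b_i$.

Give all remaining states the status $\mathbf 0$. Relate each state to its status in parallel with ${*a!\langle\tilde d\rangle}\mid{*a?(\tilde x)}$.

The output on $a$ is always available. An input on $a$ is available through $R$ or, once $R$ has fired, after at most one communication on $e$. These actions preserve the status.

The signal $t'$ can become available, in unlimited supply, exactly when $p_i=b_i$. So every state of status $v!$ can emit $v$ after silent steps, exactly once, and no state of status $\mathbf 0$ can. Silent steps change the status only by taking $\kappa!$.

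Finally, consider a state of status $\Theta$. If necessary, let $R$ receive $\tilde d$ internally, and start $G$. The thread $\kappa?.v!$ then leads to status $v!$. Status $\mathbf 0$ is reached through $t'?.\kappa?$ if $p_i=b_i$, and through $\kappa?.t'?.v!$ otherwise. Thus all transitions of both sides are matched. ∎

### A.3 Proof of Proposition 7.3

No token $t!$ is ever present, so the processes $\mathrm{Out}(x_j)$ are blocked.

After an input of $\tilde p$ on $\bar a$, either outcome of the race leads to one $w!$, because $h!$ will be released. Every state immediately after that input is therefore bisimilar to

$$u!\mid w!\mid\prod_j{*p_j!},$$

with $w!$ omitted if $w$ was emitted earlier.

Before the input, a state of either process is of one of four kinds:

1. the race is undecided;
2. $w!$ is present;
3. $w!$ has been emitted;
4. the thread waiting for $h$ has won.

Relate states of the same kind, and include $\approx$ in the relation. Silent steps and the output on $w$ change kinds in the same way on both sides. In kinds 2–4, both sides can perform the input after at most one communication on $g$, and the results are bisimilar. In kind 1 only $P_1$ can perform the input without deciding the race. The process $Q_1$ answers by first moving to kind 2, and the results are again bisimilar. ∎

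### A.4 Proof of Proposition 7.5

We first show that the number of tokens is unobservable when the offers cannot communicate with one another.

**Lemma A.1.** *Let $b\notin\tilde p$ and $\ell\ge1$. Then*

$$X_\ell=(\nu t)\Big((t!)^\ell\mid\mathrm{In}(b)\mid\prod_j\mathrm{Out}(p_j)\Big)$$

*is bisimilar to*

$$X={*b?(y)}.\big(y()\oplus\mathbf 0\big)\ \mid\ \prod_j{*(\nu r)}\,p_j!\langle\lambda z.\,r!\rangle.\big((r?.q!)\oplus\mathbf 0\big).$$

*Proof.* An unfinished instance of $\mathrm{Try}(\alpha,K)$ is in one of three conditions:

- *offering*, if $\alpha$ and $f!$ are both present;
- *stale*, if $\alpha$ is present and $f!$ has been taken;
- *fired*, if $\alpha$ has been consumed and $f!$ is present.

The numbers of free tokens, offering instances and fired instances add up to $\ell$. The rest of a state is a process $Z$ made of released continuations. It mentions neither $t$ nor any of the names $f$.

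Relate such a state to $X\mid Z$ in parallel with one copy of $K\oplus\mathbf 0$ for each fired instance, under the same restrictions on the remaining names. Transitions of the left side are matched as follows.

- Starting an instance, revoking an offering instance, or releasing the continuation of a fired instance needs no answer.
- Revoking a fired instance is answered by resolving its copy of $K\oplus\mathbf 0$ to $\mathbf 0$.
- If the prefix of an offering instance fires, either visibly or with $Z$, then $X$ fires the same prefix.
- If the prefix of a stale instance fires, then $X$ fires the same prefix and resolves the continuation to $\mathbf 0$.
- Transitions of $Z$ are copied.

Two instances cannot communicate, since inputs are on $b$ and outputs are on $\tilde p$.

To match a transition of the right side, the left side first lets every fired instance release its continuation, and revokes every offering instance. These steps leave the related right-hand state unchanged and free all $\ell$ tokens. The transition uses at most one prefix of $X$. The left side starts an instance for that prefix, if needed, and copies the transition. ∎

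Now relate $(\nu\tilde n)(W\mid D)$ to $(\nu\tilde n)W$ for the states $(\nu\tilde n)W$ of $Q_2$ in which $\kappa!$ has not yet been taken, and include $\approx$ in the relation. Before the input on $\bar a$, no $\kappa!$ exists, so the two sides have the same transitions. Suppose that $\tilde p$ has been received.

*Case $b\in\tilde p$.* Then $W$ contains $Z={*b!}\mid{*b?}.(u!\mid D)$, and $Z\to Z\mid u!\mid D$. We claim that $Z\mid D\approx Z$.

Relate $Z\mid Y_1\mid W'$ to $Z\mid Y_2\mid W'$, for any $W'$ and any finite parallel products $Y_1,Y_2$ of copies of $u!$ and $D$. A transition of one side uses at most two components of its product. The other side generates these components by silent steps and performs the same transition. The results are again related, which proves the claim. Since $\approx$ is preserved by parallel composition and restriction, the two states are bisimilar.

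*Case $b\notin\tilde p$.* Transitions that do not take $\kappa!$ are copied. If a thread of $W$ takes $\kappa!$, the other side does the same. The extra $D$ is then permanently blocked, so the results are bisimilar.

If the extra $D$ takes $\kappa!$, the right side answers with $\kappa?.(o!\mid t!)$. All threads waiting on $\kappa$ are now permanently blocked, including those that the detector may release later. After removing them, the two results have the forms

$$(\nu q)(X_2\mid W_0)\qquad\text{and}\qquad(\nu q)(X_1\mid W_0)$$

with the same $W_0$. They are bisimilar by Lemma A.1. Hence $P_2\approx Q_2$. ∎
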